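\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\bary}{bar}

\begin{document}

\title[Discrete-time heat flows in Hadamard spaces]{Discrete-time heat flows and martingales in Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard space, barycenter, harmonic map heat flow, nonlinear Dirichlet form, nonlinear martingale}

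\begin{abstract}
A symmetric Markov semigroup acts on maps into a Hadamard space by taking barycenters.
We prove that the iterates of this action always converge as the time step tends to zero.
The limit is the gradient flow of an energy, which is the Mosco limit of Jost's approximate energies.
Thus the constructions of Jost and Sturm exist and agree for every such semigroup and every Hadamard target,
with no regularity of the domain, no compactness or lower curvature bound of the target, and no passage to a subsequence.
As an application we construct martingales with arbitrary integrable terminal values in all Hadamard spaces
for Brownian, L\'evy and reversible Markov filtrations.
This yields the nonlinear heat semigroup also for non-symmetric and degenerate diffusions.
An example shows that the martingale construction can diverge for a general filtration.
\end{abstract}

\maketitle

\section{Introduction}

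The subject of this paper is a discrete-time flow for maps into a \emph{Hadamard space} $(X,d)$,
that is, a complete Alexandrov space with curvature bounded above by $0$.
Let $(p_t)_{t>0}$ be a Markov semigroup on a measure space $(M,m)$.
One step of the flow replaces a map $u:M\to X$ by its local barycenters,
\begin{equation}\label{eq:P}
P_tu(a):=\argmin_{x\in X}\int_M d(x,u(b))^2\,p_t(a,db).
\end{equation}
For $X=\R$ this is the linear semigroup.
In a curved space barycenters are not associative, so $P_sP_t\ne P_{s+t}$ in general.
Sturm \cite{St01,St05} proposed to define the heat flow of maps as
\begin{equation}\label{eq:Sturm}
\lim_{n\to\infty}(P_{t/n})^nu.
\end{equation}
The variational theory of Jost \cite{Jo94,Jo98} starts instead from the \emph{approximate energies}
\begin{equation}\label{eq:Et}
E_t(u):=\frac1{4t}\int_M\int_M d(u(a),u(b))^2\,p_t(a,db)\,m(da)
\end{equation}
of a symmetric semigroup, and defines the energy as their limit for $t\to0$.

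Both theories rest on a limit whose existence has, to our knowledge, remained open in general.
Jost takes a $\Gamma$-limit along a subsequence.
Energies of the type \eqref{eq:Et} are known to converge as a whole family when the domain is sufficiently regular \cite{KS,St99,GT},
or when the target has a lower curvature bound \cite{St97}.
For general singular targets, the limit \eqref{eq:Sturm} is obtained in \cite{St05} along a subsequence,
under a Wasserstein contraction condition on $p_t$ and a compactness condition on $X$.

We prove that none of these restrictions is needed.
For every symmetric Markov semigroup and every Hadamard space, $E_t$ converges to a convex energy $E$ in the sense of Mosco (Theorem~\ref{T:energy}).
For every $L^2$-map $u$ we then have
\[ \lim_{n\to\infty}(P_{t/n})^nu=S_tu, \]
where $S_t$ is the gradient flow of $E$ (Theorem~\ref{T:flow}).
The domain may be a fractal or infinite dimensional, and the generator may be nonlocal.
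Ohta and P\'alfia \cite{OP} studied discrete-time gradient flows of fixed convex potentials,
and extended the law of large numbers used in Sturm's approach to harmonic maps.
In the present problem the potential changes with the step size, and the main task is to show that it has a limit.

We also treat the probabilistic form of \eqref{eq:Sturm}.
Given a filtration $(\F_t)_{0\le t\le T}$, an $X$-valued random variable $\xi$ and a partition $\pi=\{t_j\}$ of $[0,T]$,
take conditional barycenters backward in time:
\begin{equation}\label{eq:Mpi}
M^\pi_T:=\xi,\qquad M^\pi_{t_j}:=\bary(M^\pi_{t_{j+1}}\mid\F_{t_j}).
\end{equation}
The limit for vanishing mesh, when it exists, serves as the \emph{martingale with terminal value} $\xi$ \cite{St02,CS}.
For manifolds with suitable convexity, such martingales were constructed by Kendall \cite{Ke} and Picard \cite{Pi91}.
The results that we know for singular targets require a lower curvature bound,
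or compactness and a subsequence \cite{CS}, or a special target such as a tree \cite{Pi05}.
We prove convergence in every Hadamard space for the filtrations of stationary reversible Markov processes and of L\'evy processes.
For Brownian filtrations the partitions may be arbitrary (Theorem~\ref{T:mart}).
It follows that \eqref{eq:Sturm} exists at every point for stochastic differential equations with Lipschitz coefficients,
without symmetry or ellipticity (Corollary~\ref{C:sde}).
Some hypothesis on the filtration is necessary:
in Theorem~\ref{T:ex} we give a finite-valued $\xi$ for which \eqref{eq:Mpi} diverges along dyadic partitions.

Let us explain why no regularity enters.
The classical convergence proofs show that $E_t(u)$ essentially increases as $t$ decreases.
This is where assumptions on the domain, or a lower curvature bound of the target, are used.
Nonpositive curvature gives an inequality in the opposite direction, provided that we may move the map slightly.
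For $\delta<h$ and any $u$, there is a map $w$ with
\begin{equation}\label{eq:idea}
E_\delta(w)\le\frac h{h-\delta}E_h(u),\qquad \int_M d(u,w)^2\,dm\le16hE_h(u).
\end{equation}
We find $w$ by running the discrete flow with step $\delta$ for time at most $h$.
The underlying martingale inequality is Sturm's \cite{St02}.
Gromov \cite{Gr} used such an inequality to compare one-step and many-step energies.
Mendel and Naor \cite{MN} used it to prove the metric Markov cotype inequality, which is a form of \eqref{eq:idea} with a larger constant.
The point here is that the constant tends to $1$.
The minimal values of the resolvent problems are then asymptotically monotone in $t$,
and strong convexity turns their convergence into convergence of the minimizers.
This replaces compactness.
The passage from energies to flows follows a known pattern (see \cite{KuS,Ba15}), for which we give a direct proof.

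\section{Hadamard spaces}\label{S:Had}

General references for this section are \cite{Ba14,BH,St03}.
We write $x\#_ty$, $t\in[0,1]$, for the geodesic from $x$ to $y$.

\begin{definition}[Hadamard spaces]
A complete geodesic space $(X,d)$ is a \emph{Hadamard space} if
\[ d(z,x\#_ty)^2\le(1-t)d(z,x)^2+td(z,y)^2-t(1-t)d(x,y)^2 \]
for all $x,y,z\in X$ and $t\in[0,1]$.
\end{definition}

In such a space, any four points satisfy
\begin{gather}
d(x\#_ty,x'\#_ty')\le(1-t)d(x,x')+td(y,y'),\label{eq:conv}\\
d(x,y')^2+d(y,x')^2\le d(x,x')^2+d(y,y')^2+d(x,y)^2+d(x',y')^2.\label{eq:quad}
\end{gather}
We fix a separable Hadamard space $X$ and a point $o\in X$.
Separability is no restriction for separably valued maps, since closed convex hulls of separable sets are separable.

The \emph{barycenter} $\bary(\nu)$ of a probability measure $\nu$ with finite first moment
is the unique minimizer of $x\mapsto\int[d(x,y)^2-d(o,y)^2]\,\nu(dy)$.
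We use three facts from \cite{St03}.
The map $\bary$ is $1$-Lipschitz for the $L^1$-Wasserstein distance.
Jensen's inequality $\varphi(\bary(\nu))\le\int\varphi\,d\nu$ holds for convex Lipschitz $\varphi$.
If $\nu$ has finite second moment, the \emph{variance inequality}
\begin{equation}\label{eq:var}
d(x,\bary(\nu))^2+\int d(\bary(\nu),y)^2\,\nu(dy)\le\int d(x,y)^2\,\nu(dy)
\end{equation}
holds for all $x\in X$.

Next let $(Y,D)$ be any Hadamard space, and let $\Phi:Y\to[0,\infty]$ be convex, lower semi-continuous and not identically $\infty$.
Its \emph{resolvent map}
\[ J_\lambda u:=\argmin_{v\in Y}\Big\{\Phi(v)+\frac1{2\lambda}D(u,v)^2\Big\},\qquad\lambda>0, \]
is well defined and $1$-Lipschitz. For all $v\in Y$ it satisfies
\begin{equation}\label{eq:res}
\Phi(J_\lambda u)+\frac{D(u,J_\lambda u)^2}{2\lambda}+\frac{D(v,J_\lambda u)^2}{2\lambda}
\le\Phi(v)+\frac{D(u,v)^2}{2\lambda}.
\end{equation}

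\begin{theorem}[Gradient flows; see \cite{Ma}, {\cite[Chapter 5]{Ba14}}]\label{T:GF}
If $\Phi$ is finite on a dense set, then $S_tu:=\lim_{n\to\infty}(J_{t/n})^nu$ defines a strongly continuous semigroup of $1$-Lipschitz maps of $Y$.
The function $t\mapsto\Phi(S_tu)$ is non-increasing, and for all $u,v\in Y$ and $t>0$,
\begin{equation}\label{eq:evi}
D(v,S_tu)^2+2t\Phi(S_tu)\le D(v,u)^2+2t\Phi(v).
\end{equation}
\end{theorem}

Taking $v=u$ in \eqref{eq:evi} gives
\begin{equation}\label{eq:time}
D(S_su,S_tu)^2\le2|t-s|\Phi(u).
\end{equation}
The following standard comparison will be applied to two different schemes.

\begin{lemma}\label{L:tel}
In the situation of Theorem~$\ref{T:GF}$, let $\Phi(u_0)<\infty$, $\delta>0$ and $\varepsilon\ge0$. Suppose that
\[ D(v,u_j)^2+2\delta\Phi(u_j)\le D(v,u_{j-1})^2+2\delta\Phi(v)+\varepsilon \]
for all $v\in Y$ and $j\ge1$.
Then $D(u_k,S_{k\delta}u_0)^2\le2\delta\Phi(u_0)+k\varepsilon$.
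In particular,
\begin{equation}\label{eq:err}
D((J_\delta)^ku_0,S_{k\delta}u_0)^2\le2\delta\Phi(u_0).
\end{equation}
\end{lemma}

\begin{proof}
Put $w_j:=S_{j\delta}u_0$. By \eqref{eq:evi} with $v=u_j$, and then the hypothesis with $v=w_{j-1}$,
\begin{align*}
D(u_j,w_j)^2+2\delta\Phi(w_j)&\le D(u_j,w_{j-1})^2+2\delta\Phi(u_j)\\
&\le D(u_{j-1},w_{j-1})^2+2\delta\Phi(w_{j-1})+\varepsilon.
\end{align*}
Sum over $j$. By \eqref{eq:res}, the iterates of $J_\delta$ satisfy the hypothesis with $\varepsilon=0$.
\end{proof}

\section{Markov semigroups and approximate energies}\label{S:Markov}

\begin{definition}[Symmetric Markov semigroups]\label{D:sg}
Let $(M,m)$ be a $\sigma$-finite measure space.
A family of probability kernels $(p_t)_{t>0}$ on $M$ is a \emph{symmetric Markov semigroup} if
\begin{enumerate}
\item $p_{s+t}(a,\cdot)=\int p_s(a,db)\,p_t(b,\cdot)$;
\item the measure $m(da)p_t(a,db)$ on $M\times M$ is symmetric;
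\item $\int_Ap_t(a,M\setminus A)\,m(da)\to0$ as $t\to0$, whenever $m(A)<\infty$.
\end{enumerate}
\end{definition}

Condition (3) is the strong continuity of the linear semigroup on $L^2(m)$.

\begin{example}
The definition covers the transition function of any conservative symmetric Hunt process.
Examples are Brownian motion on compact Riemannian manifolds, on finite dimensional Alexandrov spaces with curvature bounded below,
on Carnot groups and on Sierpi\'nski gaskets and carpets.
The Ornstein--Uhlenbeck process on Wiener space and symmetric stable processes are also covered.
\end{example}

From now on $Y$ is the space of measurable maps $u:M\to X$ with $\int d(o,u)^2\,dm<\infty$, modulo null sets, with the metric
\[ D(u,v)^2:=\int_Md(u,v)^2\,dm. \]
It is a Hadamard space, and its geodesics are defined pointwise.
The constant map is again denoted by $o$.
Formula \eqref{eq:P} means $P_tu(a)=\bary(u_*p_t(a,\cdot))$.
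The Lipschitz property of $\bary$ gives
\begin{equation}\label{eq:dom}
d(P_tu,P_tv)\le p_t\,d(u,v)\qquad m\text{-a.e.},
\end{equation}
where $p_t$ acts linearly on the right.
As $P_to=o$, it follows that $P_t$ is a $1$-Lipschitz map of $Y$ into itself. Put
\[ G_t(u,v):=\int_M\int_Md(u(a),v(b))^2\,p_t(a,db)\,m(da),\qquad G_0(u,v):=D(u,v)^2. \]
Then $G_t$ is symmetric and $E_t(u)=G_t(u,u)/(4t)$.
The function $E_t$ is convex by \eqref{eq:conv}.
It is continuous, because $u\mapsto G_t(u,u)^{1/2}$ is $2$-Lipschitz.

\begin{lemma}\label{L:G}
Let $u,u',v,v'\in Y$, $s\ge0$ and $t>0$.
\begin{enumerate}
\item[(i)] $G_s(v,P_tu)+G_t(P_tu,u)\le G_{s+t}(v,u)$.
\item[(ii)] $G_t(u,v')+G_t(v,u')\le G_t(u,u')+G_t(v,v')+D(u,v)^2+D(u',v')^2$. In particular,
\begin{equation}\label{eq:two}
|2G_t(u,v)-G_t(u,u)-G_t(v,v)|\le2D(u,v)^2.
\end{equation}
\item[(iii)] The midpoint $w=u\#_{1/2}v$ satisfies $G_t(w,w)\le G_t(u,v)$.
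\item[(iv)] $G_s(u,u)\le4G_t(u,u)$ if $s\le t$, and $G_t(u,u)\to0$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:var} to $x=v(a)$ and $\nu=u_*p_t(b,\cdot)$.
Integrate against $m(da)p_s(a,db)$, with $p_0(a,\cdot)$ the Dirac measure at $a$.

(ii) Integrate \eqref{eq:quad} for the points $u(a),v(a),u'(b),v'(b)$.
The choices $(u',v')=(u,v)$ and $(u',v')=(v,u)$ give \eqref{eq:two}.

(iii) Since $w(b)=v(b)\#_{1/2}u(b)$, we have by \eqref{eq:conv}
\[ d(w(a),w(b))^2\le\tfrac12d(u(a),v(b))^2+\tfrac12d(v(a),u(b))^2. \]
Integrate and use the symmetry of $G_t$.

(iv) Let $0<s\le t$ and consider the measure
\[ m(dc)\,p_{s/2}(c,da)\,p_{s/2}(c,da')\,p_{t-s/2}(c,db). \]
By symmetry of the semigroup, the marginal of $(a,a')$ is $m\,p_s$, while those of $(a,b)$ and $(a',b)$ are both $m\,p_t$.
The triangle inequality through $u(b)$ proves the first claim.
The second follows from Definition~\ref{D:sg}(2),(3) if $u$ has finitely many values.
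Such maps are dense in $Y$, and $G_t(u,u)^{1/2}$ is $2$-Lipschitz in $u$ for every $t$.
\end{proof}

The next proposition compares two different time scales. All our convergence results rest on it.

\begin{proposition}\label{P:key}
Let $0<\delta<h$ and $u\in Y$. Then there is $w\in Y$ such that
\[ E_\delta(w)\le\frac h{h-\delta}E_h(u),\qquad D(u,w)^2\le4G_h(u,u)=16hE_h(u). \]
\end{proposition}

\begin{proof}
Put $u_j:=(P_\delta)^ju$. Repeated use of Lemma~\ref{L:G}(i) gives, for $v\in Y$ and $t\ge j\delta$,
\begin{equation}\label{eq:iter}
G_{t-j\delta}(v,u_j)+\sum_{i=1}^jG_\delta(u_i,u_{i-1})\le G_t(v,u).
\end{equation}
Let $k:=\lfloor h/\delta\rfloor$. Taking $v=u$, $t=h$ and $j=k$, we find $i\in\{1,\dots,k\}$ with
$G_\delta(u_i,u_{i-1})\le G_h(u,u)/k$.
Set $w:=u_{i-1}\#_{1/2}u_i$. By Lemma~\ref{L:G}(iii) and $k\delta>h-\delta$,
\[ E_\delta(w)\le\frac{G_h(u,u)}{4k\delta}\le\frac h{h-\delta}E_h(u). \]
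Taking $v=u$ and $t=j\delta$ in \eqref{eq:iter}, and using Lemma~\ref{L:G}(iv), we get
\[ D(u,u_j)^2\le G_{j\delta}(u,u)\le4G_h(u,u)\qquad(0\le j\le k). \]
Balls in $Y$ are convex, so the same bound holds for $w$.
\end{proof}

\section{The energy and its resolvent maps}\label{S:energy}

\begin{definition}[Energy]
For $u\in Y$ we set
\[ E(u):=\liminf_{t\to0,\ v\to u}E_t(v)\in[0,\infty]. \]
\end{definition}

By construction $E$ is lower semi-continuous, and $E(o)=0$.
Recall that a bounded sequence $u_n\in Y$ \emph{converges weakly} to $u$
if $u$ minimizes $\limsup_kD(u_{n_k},\cdot)$ for every subsequence (see \cite[Chapter 3]{Ba14}).
We write $J^t_\lambda$ and $J_\lambda$ for the resolvent maps of $E_t$ and $E$.

\begin{theorem}[Convergence of energies]\label{T:energy}
For every symmetric Markov semigroup and every Hadamard space $X$, the following hold.
\begin{enumerate}
\item[(I)] For each $u\in Y$ there are $u_t\in Y$ with $u_t\to u$ and $E_t(u_t)\to E(u)$ as $t\to0$. The energy $E$ is convex.
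\item[(II)] For all $f\in Y$ and $\lambda>0$, we have $J^t_\lambda f\to J_\lambda f$ as $t\to0$. Moreover,
\begin{equation}\label{eq:dense}
D(f,J_\lambda f)^2\le5G_\lambda(f,f).
\end{equation}
In particular $J_\lambda f\to f$ as $\lambda\to0$, and $E$ is finite on a dense set.
\item[(III)] If $t_n\to0$ and $u_n\to u$ weakly, then $\liminf_nE_{t_n}(u_n)\ge E(u)$.
\end{enumerate}
\end{theorem}

Statements (I) and (III) together say that $E_t\to E$ in the sense of Mosco.

\begin{proof}
(I) If $E(u)=\infty$, take $u_t=u$.
Otherwise choose $h_n\downarrow0$ and $v_n\to u$ with $E_{h_n}(v_n)\to E(u)$.
For small $t$, let $n=n(t)$ be the largest index with $h_n\ge\sqrt t$.
Then $n(t)\to\infty$ and $t/h_{n(t)}\to0$.
Apply Proposition~\ref{P:key} to $v_n$ with $h=h_n$ and $\delta=t$, and call the resulting map $u_t$.
We obtain $u_t\to u$ and $\limsup_{t\to0}E_t(u_t)\le E(u)$.
The reverse inequality for the lower limit holds by the definition of $E$.

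If $u_t\to u$ and $v_t\to v$ are two such families, then $u_t\#_sv_t\to u\#_sv$.
Hence convexity passes from $E_t$ to $E$.

(II) Fix $f$ and $\lambda$, and put
\[ F_t(v):=E_t(v)+\frac{D(f,v)^2}{2\lambda},\qquad v_t:=J^t_\lambda f,\qquad W_t:=F_t(v_t). \]
Let $R:=D(f,o)$ and $C:=R^2/(2\lambda)$. Comparison with the constant map gives $W_t\le C$, and therefore
\begin{equation}\label{eq:apriori}
E_t(v_t)\le C,\qquad D(f,v_t)\le R.
\end{equation}
For $\delta<h$, apply Proposition~\ref{P:key} to $v_h$.
The resulting map $w$ satisfies $D(v_h,w)\le\eta(h):=4\sqrt{hC}$.
Put $\varepsilon(h):=(2R\eta(h)+\eta(h)^2)/(2\lambda)$, which tends to $0$ with $h$.
By \eqref{eq:res} and \eqref{eq:apriori},
\begin{equation}\label{eq:mono}
W_\delta+\frac{D(w,v_\delta)^2}{2\lambda}\le F_\delta(w)\le W_h+\frac{\delta C}{h-\delta}+\varepsilon(h).
\end{equation}
Thus $\limsup_{\delta\to0}W_\delta\le W_h+\varepsilon(h)$ for every $h$.
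Taking the lower limit as $h\to0$, we see that $W:=\lim_{t\to0}W_t$ exists.
Now \eqref{eq:mono} yields
\[ \limsup_{\delta\to0}D(v_h,v_\delta)\le\eta(h)+\sqrt{2\lambda(W_h-W+\varepsilon(h))}. \]
The right side tends to $0$ with $h$. So $v_t$ is Cauchy as $t\to0$, and it has a limit $v$.

By the definition of $E$, we have $E(v)+D(f,v)^2/(2\lambda)\le W$.
By (I), $W\le E(u)+D(f,u)^2/(2\lambda)$ for every $u\in Y$.
Therefore $v=J_\lambda f$ and
\begin{equation}\label{eq:W}
W=E(J_\lambda f)+\frac{D(f,J_\lambda f)^2}{2\lambda}.
\end{equation}
Finally, apply Proposition~\ref{P:key} to $f$ with $h=\lambda$ and let $\delta\to0$. This gives
\[ W\le E_\lambda(f)+\frac{2G_\lambda(f,f)}\lambda=\frac{9G_\lambda(f,f)}{4\lambda}, \]
and \eqref{eq:dense} follows. The last assertions are consequences of Lemma~\ref{L:G}(iv).

(III) Pass to a subsequence realizing the lower limit, and fix $\lambda>0$.
We use the notation of (II) with $f=u$. By \eqref{eq:res},
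\[ E_{t_n}(u_n)\ge W_{t_n}+\frac{D(u_n,v_{t_n})^2-D(u_n,u)^2}{2\lambda}. \]
Along a further subsequence, both $D(u_n,u)$ and $D(u_n,J_\lambda u)$ converge.
By weak convergence, the second limit is at least the first.
Since $v_{t_n}\to J_\lambda u$, we obtain $\lim_nE_{t_n}(u_n)\ge W\ge E(J_\lambda u)$ from \eqref{eq:W}.
Let $\lambda\to0$ and use the lower semi-continuity of $E$.
\end{proof}

\begin{remark}
For $X=\R$, the spectral theorem shows that $E_t$ increases to one half of the Dirichlet form of $(p_t)$ as $t\downarrow0$.
An increasing limit of continuous functions is also their $\Gamma$-limit, so $E$ is one half of the Dirichlet form.
For general $X$, the theorem shows that Jost's $\Gamma$-limit of \eqref{eq:Et} does not depend on the subsequence.
\end{remark}

\section{Discrete-time heat flows}\label{S:flow}

By Theorems~\ref{T:GF} and \ref{T:energy}, $E$ has a gradient flow $S_t$ defined on all of $Y$.
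We denote the gradient flow of $E_\delta$ by $S^\delta_t$.
In the linear case $P_\delta$ is exactly an explicit gradient step of size $\delta$ for $E_\delta$.
The following lemma retains what we need of this fact.

\begin{lemma}\label{L:step}
Let $\delta>0$.
\begin{enumerate}
\item[(i)] For all $u,v\in Y$,
\[ D(v,P_\delta u)^2+2\delta E_\delta(P_\delta u)\le D(v,u)^2+2\delta E_\delta(v)+D(u,P_\delta u)^2. \]
\item[(ii)] If $u=J^\delta_\lambda g$, then $D(u,P_\delta u)\le2\delta D(g,u)/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u':=P_\delta u$ and $G:=G_\delta$.

(i) By Lemma~\ref{L:G}(i) with $s=0$, and by \eqref{eq:two},
\[ D(v,u')^2+G(u',u)\le G(v,u)\le\tfrac12G(u,u)+\tfrac12G(v,v)+D(u,v)^2. \]
Again by \eqref{eq:two},
\[ G(u',u)\ge\tfrac12G(u,u)+\tfrac12G(u',u')-D(u,u')^2. \]
Combining the two inequalities proves (i).

(ii) Let $w:=u\#_{1/2}u'$. Lemma~\ref{L:G}(iii) and (i) give
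$G(w,w)\le G(u',u)\le G(u,u)-D(u,u')^2$.
On the other hand, compare the minimizer $u$ with $u\#_sw$ and let $s\to0$.
By the convexity of $E_\delta$, this gives $E_\delta(u)-E_\delta(w)\le D(g,u)D(u,w)/\lambda$. Hence
\[ \frac{D(u,u')^2}{4\delta}\le E_\delta(u)-E_\delta(w)\le\frac{D(g,u)D(u,u')}{2\lambda}.\qedhere \]
\end{proof}

\begin{theorem}[Convergence of discrete-time heat flows]\label{T:flow}
For every symmetric Markov semigroup, every Hadamard space $X$, and all $f\in Y$ and $T>0$,
\[ \lim_{\delta\to0}\ \sup_{0\le t\le T}D\big((P_\delta)^{\lfloor t/\delta\rfloor}f,\ S_tf\big)=0. \]
\end{theorem}

\begin{proof}
All the maps involved are $1$-Lipschitz.
By Theorem~\ref{T:energy}(II), we may therefore assume that $f=J_\lambda g$ for some $g\in Y$ and $\lambda>0$.
Put $f_\delta:=J^\delta_\lambda g$, so that $f_\delta\to f$.
With $R:=D(g,o)$ and $C:=R^2/(2\lambda)$, we have as in \eqref{eq:apriori}
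\[ E_\delta(f_\delta)\le C,\qquad E(f)\le C,\qquad D(g,f_\delta)\le R. \]
By Lemma~\ref{L:step}(ii), and since $P_\delta$ is $1$-Lipschitz,
consecutive terms of the sequence $(P_\delta)^jf_\delta$ are at distance at most $2\delta R/\lambda$.
Lemmas~\ref{L:step}(i) and \ref{L:tel} then give, for $k\delta\le T$,
\begin{equation}\label{eq:chern}
D\big((P_\delta)^kf_\delta,S^\delta_{k\delta}f_\delta\big)^2\le2\delta C+\frac{4T\delta R^2}{\lambda^2}.
\end{equation}

Fix $h>0$ and let $\delta<h$. For $t\le T$, put $k:=\lfloor t/\delta\rfloor$ and $n:=\lfloor t/h\rfloor$.
Both $k\delta$ and $nh$ lie in $(t-h,t]$. Thus \eqref{eq:time} and \eqref{eq:err} imply
\[ D\big(S^\delta_{k\delta}f_\delta,(J^\delta_h)^nf_\delta\big)\le2\sqrt{2hC},\qquad
D\big((J_h)^nf,S_tf\big)\le2\sqrt{2hC}. \]
By Theorem~\ref{T:energy}(II) and the Lipschitz property of the resolvent maps,
$(J^\delta_h)^nf_\delta\to(J_h)^nf$ as $\delta\to0$ for each of the finitely many $n\le T/h$.
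Together with \eqref{eq:chern} and $f_\delta\to f$, this shows that the upper limit of the supremum in the theorem is at most $4\sqrt{2hC}$.
Since $h$ was arbitrary, the proof is complete.
\end{proof}

The gradient flow now inherits the pointwise inequalities of the barycenter.

\begin{corollary}[Jensen's inequality]
Let $u,v\in Y$, and let $\varphi:X\to\R$ be convex and Lipschitz with $\varphi(o)=0$. Then, $m$-almost everywhere,
\[ d(S_tu,S_tv)\le p_t\,d(u,v),\qquad\varphi\circ S_tu\le p_t(\varphi\circ u). \]
\end{corollary}

\begin{proof}
By \eqref{eq:dom} and Jensen's inequality for barycenters, both statements hold with $(P_{t/n})^n$ in place of $S_t$.
Pass to an almost everywhere convergent subsequence.
\end{proof}

Under one additional condition, we can allow unequal steps and estimate the error.

\begin{proposition}\label{P:var}
Assume that $E_t\le E$ for all $t>0$.
Let $\delta_1,\dots,\delta_k>0$ have sum $t$ and maximum $\delta$. If $E(f)<\infty$, then
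\[ D(P_{\delta_k}\cdots P_{\delta_1}f,S_tf)^2\le4\delta E(f). \]
Consequently, for every $f\in Y$, the left side tends to $0$ with $\delta$, uniformly in $t$.
\end{proposition}

\begin{proof}
We first show that, for all $u,v\in Y$ and $t>0$,
\begin{equation}\label{eq:lim}
D(v,S_tu)^2+4tE(S_tu)\le G_t(v,u).
\end{equation}
Let $\tau:=t/n$. For $(i-1)\tau<s\le i\tau$, let $w_n(s)$ be the midpoint of $(P_\tau)^{i-1}u$ and $(P_\tau)^iu$.
By \eqref{eq:iter} and Lemma~\ref{L:G}(iii),
\[ D(v,(P_\tau)^nu)^2+4\int_0^tE_\tau(w_n(s))\,ds\le G_t(v,u). \]
Theorem~\ref{T:flow} gives $w_n(s)\to S_su$.
Now \eqref{eq:lim} follows from Fatou's lemma, the definition of $E$, and $E(S_su)\ge E(S_tu)$.

Put $u_j:=P_{\delta_j}\cdots P_{\delta_1}f$, $U_j:=S_{\delta_1+\dots+\delta_j}f$ and $D_j:=D(u_j,U_j)$.
Write $G:=G_{\delta_j}$. By \eqref{eq:lim} and Lemma~\ref{L:G}(i),
\[ G(u_j,U_{j-1})+G(U_j,u_{j-1})\ge2D_j^2+4\delta_jE(U_j)+G(u_j,u_{j-1}). \]
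By Lemma~\ref{L:G}(ii), the left side is at most
$G(u_j,u_{j-1})+G(U_j,U_{j-1})+D_j^2+D_{j-1}^2$.
Using \eqref{eq:two}, the assumption $E_{\delta_j}\le E$, and finally \eqref{eq:evi} with $u=v=U_{j-1}$, we obtain
\begin{align*}
D_j^2-D_{j-1}^2&\le G(U_j,U_{j-1})-4\delta_jE(U_j)\\
&\le D(U_j,U_{j-1})^2+2\delta_j[E(U_{j-1})-E(U_j)]\\
&\le4\delta_j[E(U_{j-1})-E(U_j)].
\end{align*}
The brackets are nonnegative, so summation proves the estimate.
The last assertion follows by density.
\end{proof}

\begin{example}\label{Ex:torus}
Let $M=(\R/\Z)^I$ with $I$ finite or countable.
Let $m$ be the Haar probability measure and $p_t$ the transition kernel of Brownian motion.
We check $E_t\le E$ by the subdivision argument of \cite{KS}.
Take $a$ with law $m$, and an independent standard Gaussian vector $\gamma\in\R^I$.
Divide the segment from $a$ to $a+\sqrt t\gamma$ into $k$ equal parts.
The pair of endpoints of each part has law $m\,p_{t/k^2}$.
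Hence $G_t(v,v)\le k^2G_{t/k^2}(v,v)$, that is, $E_t\le E_{t/k^2}$.
For the family $u_s\to u$ of Theorem~\ref{T:energy}(I), the continuity of $E_t$ gives
\[ E_t(u)=\lim_{k\to\infty}E_t(u_{t/k^2})\le\lim_{k\to\infty}E_{t/k^2}(u_{t/k^2})=E(u). \]
In particular, $E$ is here the pointwise limit of $E_t$.
\end{example}

\section{Martingales with prescribed terminal values}\label{S:mart}

An $X$-valued random variable $\xi$ is \emph{integrable} if $\Ex\,d(o,\xi)<\infty$.
Convergence in $L^1$ refers to the complete metric $\Ex\,d(\xi,\eta)$.
For a $\sigma$-field $\G$, the \emph{conditional barycenter} $\bary(\xi\mid\G)$ is the barycenter of the conditional law of $\xi$.
It satisfies
\begin{equation}\label{eq:cond}
d\big(\bary(\xi\mid\G),\bary(\eta\mid\G)\big)\le\Ex[d(\xi,\eta)\mid\G].
\end{equation}

\begin{definition}[Discrete martingales]
Let $\xi$ be integrable and $\F_T$-measurable, and let $\pi=\{0=t_0<\dots<t_n=T\}$.
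We define $M^\pi_{t_j}$ by \eqref{eq:Mpi}.
For $t\in[0,T]$, let $t^\pi$ be the largest point of $\pi$ not exceeding $t$, and put $M^\pi_t:=M^\pi_{t^\pi}$.
\end{definition}

\begin{theorem}[Existence of martingales]\label{T:mart}
Let $(\F_t)_{0\le t\le T}$ be the completed natural filtration of one of the following.
\begin{enumerate}
\item[(I)] A stationary Markov process $Z$ with marginal law $m$, whose transition kernels form a symmetric Markov semigroup on $(M,m)$.
\item[(II)] An at most countable family of independent Brownian motions,
together with an independent Poisson random measure $\Pi$ with intensity $dt\otimes\nu$,
where $\nu$ is a $\sigma$-finite measure on a standard Borel space.
\end{enumerate}
Then, for every Hadamard space $X$, every integrable $\F_T$-measurable $\xi$ and every $t\in[0,T]$,
the variables $M^\pi_t$ converge in $L^1$ along the equidistant partitions as the mesh tends to $0$.
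If $\nu=0$ in {\rm(II)}, they converge along arbitrary partitions with mesh tending to $0$.
\end{theorem}

By the L\'evy--It\^o decomposition, case (II) contains the filtration of every L\'evy process in $\R^d$.

\begin{proof}
Case (I).
By \eqref{eq:cond}, it suffices to treat a dense set of terminal values.
We may thus assume that there are times $0=s_0<\dots<s_k=T$, including $t$,
and a finite measurable partition of $M$ into cells,
such that $\xi$ depends only on the cells containing $Z_{s_0},\dots,Z_{s_k}$.
Let $c_i$ be the list of the cells containing $Z_{s_0},\dots,Z_{s_i}$, and let $c_{-1}$ be the empty list.
We show by downward induction on $i$ that
\begin{equation}\label{eq:ind}
M^\pi_{s_i}\longrightarrow f^i_{c_{i-1}}(Z_{s_i})\quad\text{in }L^1
\end{equation}
for some finite family of maps $f^i_c\in Y$. This is clear for $i=k$.

Assume \eqref{eq:ind} for $i+1$. Let $c^\pi_i$ be the list obtained by replacing each $s_l$ by $s_l^\pi$.
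By Definition~\ref{D:sg}(3), the probability of $c_i^\pi\ne c_i$ tends to $0$.
By Lemma~\ref{L:G}(iv), $f(Z_{s^\pi})\to f(Z_s)$ in $L^2$ for each $f\in Y$ and each $s$.
Hence the variable
\[ \eta^\pi:=f^{i+1}_{c^\pi_i}(Z_{s^\pi_{i+1}}) \]
satisfies $\Ex\,d(M^\pi_{s_{i+1}},\eta^\pi)\to0$.
The list $c_i^\pi$ is $\F_{s_i^\pi}$-measurable.
By the Markov property, the iterated conditional barycenter of $\eta^\pi$ from time $s_{i+1}^\pi$ back to time $s_i^\pi$ equals
\begin{equation}\label{eq:prod}
\big((P_\delta)^lf^{i+1}_{c_i^\pi}\big)(Z_{s_i^\pi}),
\end{equation}
where $\delta$ is the mesh and $l\delta=s^\pi_{i+1}-s^\pi_i$.
By \eqref{eq:cond}, the $L^1$-distance of \eqref{eq:prod} from $M^\pi_{s_i}$ tends to $0$.
Theorem~\ref{T:flow}, applied to the finitely many maps $f^{i+1}_c$, shows that \eqref{eq:prod} converges to
\[ \big(S_{s_{i+1}-s_i}f^{i+1}_{c_i}\big)(Z_{s_i}). \]
Since $c_i$ is determined by $c_{i-1}$ and $Z_{s_i}$, this variable has the form required in \eqref{eq:ind}.

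If $E_t\le E$ for all $t$, the same argument applies to arbitrary partitions.
One replaces $(P_\delta)^l$ by the corresponding product and Theorem~\ref{T:flow} by Proposition~\ref{P:var}.

Case (II).
Let $B=(B^i)_{i\in I}$ be the Brownian motions.
Choose a countable generating family $(A_j)_{j\in J}$ of sets of finite $\nu$-measure
that is closed under intersections and covers the space.
On the compact abelian group $M:=(\R/\Z)^I\times(\Z/2\Z)^J$, consider
\[ \Lambda_t:=\Big((B^i_t\bmod1)_{i\in I},\ \big(\Pi([0,t]\times A_j)\bmod2\big)_{j\in J}\Big). \]
This process is stochastically continuous and has stationary independent increments.
Moreover, $\Lambda_t$ and $-\Lambda_t$ have the same law.
Enlarge the probability space by an independent variable $Z_0$ distributed according to the Haar measure.
Then $Z_t:=Z_0+\Lambda_t$ is a process as in (I).

The path of $\Lambda$ up to time $t$ determines that of $B$, by continuous lifting.
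It also determines the counts $\Pi([0,s]\times A_j)$, $s\le t$, by counting changes of parity.
So the completed filtration of $Z$ is $\sigma(Z_0)\vee\F_t$.
Adding the independent variable $Z_0$ does not change the conditional law of an $\F_T$-measurable variable.
Thus it does not change $M^\pi$, and the claim follows from (I).
If $\nu=0$, we omit the second factor of $M$, and Example~\ref{Ex:torus} allows arbitrary partitions.
\end{proof}

\begin{remark}
The limit $M_t$ is adapted and satisfies $M_T=\xi$.
For convex Lipschitz $\varphi$, the process $\varphi(M_t)$ is a submartingale.
So is $d(M_t,M'_t)$, where $M'$ belongs to another terminal value.
Indeed, the submartingale inequalities hold along each partition.
For $0<s<t$, they pass to the limit when tested on events of $\bigcup_{r<s}\F_r$, and these events generate $\F_s$ up to null sets.
The case $s=0$ is immediate.
\end{remark}

The symmetric process in the proof is only an auxiliary device, and it disappears from the following consequence.

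\begin{corollary}\label{C:sde}
Let $L$ be a L\'evy process in $\R^k$, and let $p_t$ be the transition kernel of the equation
\[ dZ_t=\beta(Z_t)\,dt+\sigma(Z_{t-})\,dL_t \]
in $\R^d$, with Lipschitz coefficients $\beta$ and $\sigma$.
Then, for every bounded Borel map $f:\R^d\to X$, the limit $\lim_{n\to\infty}(P_{t/n})^nf(a)$ exists for all $t>0$ and all $a\in\R^d$.
If $L$ is a Brownian motion, the same limit is obtained along arbitrary partitions of $[0,t]$ with mesh tending to $0$.
\end{corollary}

\begin{proof}
The solution $Z^a$ starting at $a$ is adapted to the filtration of $L$, and is Markov with respect to it.
For $T=t$ and $\xi=f(Z^a_t)$, the product of the operators \eqref{eq:P} along $\pi$, applied to $f$ and evaluated at $a$, is therefore $M_0^\pi$.
This variable is constant, and Theorem~\ref{T:mart} applies.
\end{proof}

\section{Divergence for general filtrations}\label{S:ex}

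We finally show that Theorem~\ref{T:mart} does not hold for all filtrations.
The target will be a Euclidean cone over an increasing union of $\mathrm{CAT}(1)$ graphs.
We take this idea from Goodwin's recent example of a finite set with noncompact closed convex hull \cite{Go}; see also \cite{Ly}.

\begin{lemma}\label{L:graph}
Put $\ell_k:=30/(k+60)$.
There is a metric graph $\Gamma$ whose vertex set is a disjoint union of nonempty finite sets $L_0,L_1,\dots$, with the following properties.
Each vertex of $L_{k+1}$ is joined to exactly two distinct vertices of $L_k$, its \emph{children}, by edges of length $\ell_k$.
There are no other edges, and every cycle has length at least $2\pi$.
\end{lemma}

\begin{proof}
Start with $2^{65}$ isolated vertices. Suppose that $L_0,\dots,L_k$ have been constructed and $|L_k|\ge2^{k+65}$.
Call a vertex of $L_k$ \emph{free} if it has fewer than $8$ neighbors in $L_{k+1}$.
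As long as two free vertices are at distance at least $2\pi$ (possibly $\infty$) in the current graph,
add a vertex to $L_{k+1}$ having them as children.
This never creates a cycle shorter than $2\pi$, and the procedure terminates.

All degrees are at most $10$, and all edges have length at least $\ell_k$.
Since $10^{2\pi/30}<2$, an open ball of radius $2\pi$ about a vertex contains at most
$10^{1+2\pi/\ell_k}\le2^{k+64}$ vertices.
At termination, the free vertices lie in one such ball, so at least half of $L_k$ is not free.
Counting edges gives $2|L_{k+1}|\ge8|L_k|/2$. Hence $|L_{k+1}|\ge2^{k+66}$.
\end{proof}

\begin{theorem}\label{T:ex}
There are a separable Hadamard space $X$, a right-continuous filtration $(\F_t)_{0\le t\le1}$ with $\F_0$ trivial,
and an $\F_1$-measurable variable $\xi$ with finitely many values in $X$,
such that $M_0^\pi$ does not converge along the equidistant partitions with mesh $4^{-n}$.
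\end{theorem}

\begin{proof}
Since $\sum\ell_k=\infty$, a bounded subset of $\Gamma$ meets only finitely many layers $L_k$.
So $\Gamma$ is complete, and it is $\mathrm{CAT}(1)$ by the condition on cycles.
Let $X$ be the Euclidean cone over the disjoint union of $\Gamma$ and one point $*$, with distances between components truncated at $\pi$.
By Berestovskii's theorem \cite[II.3.14]{BH}, $X$ is a Hadamard space.
We write its points as $(y,r)$, where $r$ is the distance from the apex.

For each $n$, start at a vertex of $L_n$ and move repeatedly to a uniformly chosen child.
A diagonal subsequence of the resulting laws on the finite sets $L_k$ converges to a consistent family.
We thus obtain random variables $V_k\in L_k$ such that, given $V_{k+1},V_{k+2},\dots$, the vertex $V_k$ is a uniformly chosen child of $V_{k+1}$.
Let $\zeta\in\{0,1\}$ be an independent fair coin, and put $\G_k:=\sigma(\zeta,V_k,V_{k+1},\dots)$. Define
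\[ \xi_k(r):=\begin{cases}(*,1)&\text{if }\zeta=0,\\(V_k,r)&\text{if }\zeta=1,\end{cases}
\qquad\xi:=\xi_0(1). \]
For $j<k$ put $\theta_{jk}:=\ell_j+\dots+\ell_{k-1}$. We claim that, for $0<r\le1$,
\begin{gather}
\bary(\xi_j(r)\mid\G_k)=\xi_k(r\cos\theta_{jk})\qquad\text{if }\theta_{jk}<\pi/2,\label{eq:skip}\\
\bary(\text{law of }\xi_k(r))=\Big(*,\frac{1-r}2\Big).\label{eq:last}
\end{gather}
Note that a mixture of measures with a common barycenter has that barycenter.
Given $V_k$, the law of $V_j$ is a mixture of uniform measures on pairs $\{y,y'\}$,
where $y$ and $y'$ descend from different children of $V_k$.
The path from $y$ to $y'$ through $V_k$ does not backtrack and has length $2\theta_{jk}<\pi$, so it is shortest.
The midpoint of $(y,r)$ and $(y',r)$ is therefore $(V_k,r\cos\theta_{jk})$, which proves \eqref{eq:skip}.
Similarly, \eqref{eq:last} holds because the midpoint of $(*,1)$ and $(y,r)$ is $(*,(1-r)/2)$ for every $y\in\Gamma$.

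Put $r_k:=\prod_{j<k}\cos\ell_j$. As $\sum\ell_j^2<\infty$, we have $r_k\downarrow r_\infty>0$.
As $\ell_j\le1/2$ and $\sum\ell_j=\infty$, we can choose $0=k_0<k_1<\cdots$ with
$\theta_i:=\theta_{k_ik_{i+1}}\in[1,3/2]$.

We now define a non-increasing function $\kappa:(0,2/3]\to\{0,1,2,\dots\}$.
Let $\delta_0:=1/4$, and let $\kappa:=0$ on $[3\delta_0/2,2/3]$.
Given $\delta_i$, divide $[\delta_i,3\delta_i/2)$ into half-open intervals of equal length,
on which $\kappa$ takes the values $k_{i+1}-1,\dots,k_i+1$ from left to right.
Choose a power $\delta_{i+1}$ of $1/4$ such that $4\delta_{i+1}$ is less than this length.
Set $\kappa:=k_{i+1}$ on $[3\delta_{i+1}/2,\delta_i)$.
Let $\F_t$ be trivial for $t<1/3$, and put
\[ \F_{1/3}:=\bigcap_k\G_k,\qquad\F_{1/3+s}:=\G_{\kappa(s)}\quad(0<s\le2/3). \]
This filtration is right-continuous.

The partition with mesh $\delta=4^{-n}$ does not contain $1/3$.
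Its points to the right of $1/3$ are $1/3+s$ with $s=2\delta/3,\,5\delta/3,\dots,2/3$.
Let $i\ge1$, and read the values $\kappa(s)$ at these points from right to left.
For $\delta=4\delta_i$ they are $0,1,\dots,k_i$, with repetitions.
For $\delta=\delta_i$ they are $0,1,\dots,k_i$, with repetitions, followed by $k_{i+1}$.
By \eqref{eq:skip} and \eqref{eq:last}, the corresponding values of $M_0^\pi$ are
\[ \Big(*,\frac{1-r_{k_i}}2\Big)\qquad\text{and}\qquad\Big(*,\frac{1-r_{k_i}\cos\theta_i}2\Big). \]
Their distance is at least $r_\infty(1-\cos1)/2$ for every $i$.
\end{proof}

\begin{remark}
Two questions remain open.
We do not know whether Theorem~\ref{T:flow} holds for unequal steps without the assumption of Proposition~\ref{P:var}.
Also, the space in Theorem~\ref{T:ex} is not locally compact,
and we do not know whether \eqref{eq:Mpi} converges for every filtration when $X$ is locally compact.
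\end{remark}

\end{document}
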